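# A short proof that there is a first-order theory of Ulm type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harrison-Trainor constructed a first-order theory whose models are, up to computable infinitary bi-interpretation, the abelian $p$-groups with a pure set adjoined. He showed that it has Ulm type and is Borel equivalent to the class of abelian $p$-groups. We give a shorter proof of all these results. The theory has two axiom schemes, Ulm type follows from the rank of one tree, and the Borel reduction is a quotient construction. The accompanying categoricity theorem is a formal consequence of Ulm type and needs no lowness hypothesis.

## 1. The theorem and its background

Fix a prime $p$. All structures are countable, and *group* means abelian $p$-group. Write $\kappa=\omega_1^{CK}$. A structure is *low* if it has a copy whose atomic diagram $Z$ satisfies $\omega_1^Z=\kappa$. Let $\operatorname{Th}_c(M)$ be the set of computable infinitary sentences true in $M$. A structure has *Scott rank below $\kappa$* if it has a $\Pi_\alpha$ Scott sentence, not necessarily computable, for some $\alpha<\kappa$. Borel reductions are between spaces of structures with universe $\omega$.

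**Theorem.** *There is a computably axiomatized first-order theory $T$ with the following properties.*

**(a)** *Every group is effectively bi-interpretable with a model of $T$. Every model of $T$ is $\Delta^c_2$-bi-interpretable with the disjoint union of a group and a pure set.*

**(b)** *$T$ has Ulm type: any two low models with the same computable infinitary theory are isomorphic. Moreover, $T$ has low models with no hyperarithmetic copy.*

**(c)** *If $M\models T$ has Scott rank below $\kappa$, then $\operatorname{Th}_c(M)$ is $\aleph_0$-categorical.*

**(d)** *The class of models of $T$ is Borel equivalent to the class of abelian $p$-groups.*

### Previous work

Classes of Ulm type were introduced by Fokina, Knight, Melnikov, Quinn and Safranski [2], with abelian $p$-groups as a basic example. Knight asked for a nontrivial first-order example. Harrison-Trainor [4] answered by proving the theorem above, with the additional hypothesis in (c) that $M$ is low. I know of no other proof. Comparisons below refer to the arXiv version of [4].

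Friedman and Stanley [3] showed that isomorphism of abelian $p$-groups is complete analytic but not Borel complete. By (d), the same holds for $T$. The earliest first-order theories known to have isomorphism neither Borel nor Borel complete were identified by Ulrich, Rast and Laskowski [8].

### What is new

We keep three ideas from [4]: split addition according to the orders of the elements, describe Ulm invariants by computable formulas, and store the size of the pure set in the zeroth Ulm invariant. Each of the four main steps is simplified.

1. **The theory.** In [4], eight axiom schemes are checked in both directions. We use two schemes describing the chain of subgroups $G[p^n]$, as in Tate's definition of a $p$-divisible group [7].
2. **Ulm type.** The proof in [4] splits into cases by Scott rank. It quotes a theorem that bounds the length of $G$ and determines its divisible rank and Scott rank when the length is $\omega_1^G$. We replace this by one short lemma, proved here from the classical correspondence between heights and tree ranks.
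3. **Categoricity.** The proof in [4] uses the quoted theorem again, together with sentences describing the divisible part. We deduce (c) from (b) by a standard use of Gandy's basis theorem. This needs no group theory and removes the lowness hypothesis.
4. **Borel equivalence.** The proof in [4] adjoins $p$th roots by generators and relations and analyzes the result in five lemmas. We instead take a quotient by a subgroup of $G[p]$.

### Standard tools

Put $G[p^n]=\{x:p^nx=0\}$. Define $p^0G=G$ and $p^{\alpha+1}G=p(p^\alpha G)$, taking intersections at limits. Let $D$ be the largest divisible subgroup of $G$, and set
$$P_\alpha=(p^\alpha G)[p],\qquad P_\infty=D[p].$$
The $P_\alpha$ form a decreasing chain of $\mathbb F_p$-vector spaces containing $P_\infty$. The invariants
$$u_\alpha(G)=\dim(P_\alpha/P_{\alpha+1}),\qquad r(G)=\dim P_\infty$$
take values in $\omega\cup\{\infty\}$ and are additive over direct sums.

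We use the following textbook facts. The proof of Ulm type needs only the first two.

* **Ulm's theorem** [5]. A countable group $G$ is determined up to isomorphism by $r(G)$ and the $u_\alpha(G)$.
* **Tree ranks** [6]. A well-founded $Z$-computable tree has rank below $\omega_1^Z$. Indeed, its Kleene–Brouwer order is a $Z$-computable well-order.
* **Gandy's basis theorem** [6, Chapter III]. Every nonempty lightface $\Sigma^1_1$ set of reals has a member $Z$ with $\omega_1^Z=\kappa$.

Two standard definability facts about infinitary logic are stated in Section 4, where they are used.

## 2. The theory and the proof of (a)

The language has a unary relation $U_n$ and a ternary relation $S_n$ for each $n\in\omega$. The axioms of $T$ say, for each $n$:

> **(T1)** $S_n\subseteq U_n^3$ is the graph of an abelian group operation on $U_n$.
>
> **(T2)** $(U_n,S_n)$ is the subgroup $\{x\in U_{n+1}:p^nx=0\}$ of $(U_{n+1},S_{n+1})$.

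Each instance is a first-order sentence, because $p^nx$ is a sum of fixed finite length.

Given a group $G$ and a set $X$ disjoint from it, let $M(G,X)$ be the structure on $G\cup X$ in which $U_n=G[p^n]$ and $S_n$ is the graph of addition on $G[p^n]$.

**Lemma 1.** *The models of $T$ are exactly the structures $M(G,X)$. Moreover, $M(G,X)\cong M(G',X')$ if and only if $G\cong G'$ and $|X|=|X'|$.*

*Proof.* Clearly $M(G,X)\models T$. Conversely, in a model of $T$ the $(U_n,S_n)$ form an increasing chain of abelian groups with $p^nU_n=0$. Their union is therefore an abelian $p$-group $G$, and no relation involves an element of its complement $X$.

It remains to see that $G[p^n]\subseteq U_n$. Given $x\in G[p^n]$, take the least $k\ge n$ with $x\in U_k$. If $k>n$, then $p^{k-1}x=0$, so $x\in U_{k-1}$ by (T2), a contradiction.

The last assertion holds because $G$ and its addition are recovered as $\bigcup_nU_n$ and $\bigcup_nS_n$. ∎

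For (a) we need only the simplest kind of bi-interpretation. Suppose two structures have the same universe, and the basic relations of each are uniformly definable in the other, without parameters, by both computable $\Sigma_i$ and computable $\Pi_i$ formulas. Then the identity maps form a $\Delta^c_i$-bi-interpretation. *Effective* means $i=1$.

Regard the disjoint union $G\sqcup X$ as a structure with a predicate for $G$ and the graph of its addition. In it, $U_n$ and $S_n$ have both existential and universal definitions, uniformly in $n$, because addition is a total function on $G$. Conversely, in $M(G,X)$,
$$x\in G\iff\bigvee_nU_n(x),\qquad x+y=z\iff\bigvee_nS_n(x,y,z).\tag{1}$$
These definitions are $\Sigma^c_1$, hence $\Delta^c_2$. If $X=\varnothing$, we also have
$$x+y\ne z\iff\bigvee_n\exists w\,\big(S_n(x,y,w)\wedge w\ne z\big),$$
so $G$ and $M(G,\varnothing)$ are effectively bi-interpretable. This proves (a). ∎

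## 3. Ulm type: proof of (b)

Let $M=M(G,X)$ be low, presented with an atomic diagram $Z$ such that $\omega_1^Z=\kappa$.

**Lemma 2.** *Every $Z$-computable set $A\subseteq P_0\setminus P_\infty$ is disjoint from $P_\alpha$ for some $\alpha<\kappa$.*

*Proof.* Consider the tree consisting of the empty sequence and all sequences $(x_1,\dots,x_n)$ with
$$x_1\in A,\qquad x_i\in U_i\quad(i\le n),\qquad px_{i+1}=x_i\quad(i<n).$$
It is $Z$-computable, since sums in $U_i$ can be found by searching $S_i$. An infinite branch would generate a divisible subgroup containing $x_1$, contrary to $x_1\notin P_\infty$. So the tree is well-founded, and its root has some rank $\alpha<\kappa$.

By induction on $\beta$, a node ending in an element of $p^\beta G$ has rank at least $\beta$. The zero and limit cases are immediate. If $x_n\in p^{\beta+1}G$, write $x_n=py$ with $y\in p^\beta G$. Then $y\in U_{n+1}$, and appending $y$ gives a child of rank at least $\beta$.

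For $x\in A$, the node $(x)$ has rank less than $\alpha$. Hence $x\notin P_\alpha$. ∎

Applying the lemma to singletons gives $P_\kappa=P_\infty$, so
$$u_\beta(G)=0\quad\text{for all }\beta\ge\kappa.\tag{2}$$
We also have
$$|P_\infty|=\min_{\alpha<\kappa}|P_\alpha|.\tag{3}$$
If $P_\infty$ is infinite, both sides are $\aleph_0$. If it is finite, then $A=U_1\setminus P_\infty$ is $Z$-computable, and the lemma gives $P_\alpha=P_\infty$ for some $\alpha<\kappa$.

For each $\alpha<\kappa$, the subgroup $p^\alpha G$ has a computable infinitary definition, the same in all models of $T$. To obtain it, start from (1) and follow the recursive definition of $p^\alpha G$ along a notation for $\alpha$. Hence, for each finite $k$, the following are computable infinitary sentences:

* $X$ has at least $k$ elements;
* $P_\alpha$ has at least $k$ elements;
* $P_\alpha$ has $k$ elements that are pairwise incongruent modulo $P_{\alpha+1}$.

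The cardinality of a countable $\mathbb F_p$-space determines its dimension. So, by (2) and (3), two low models with the same computable infinitary theory have the same $|X|$, the same $r(G)$, and the same $u_\alpha(G)$ for every $\alpha$. They are isomorphic by Ulm's theorem and Lemma 1.

For the last assertion of (b), apply Gandy's theorem to the $\Sigma^1_1$ set of non-hyperarithmetic reals. This gives a non-hyperarithmetic $Y\subseteq\omega$ with $\omega_1^Y=\kappa$. Let $G=\bigoplus_{n\in Y}\mathbb Z/p^{n+1}\mathbb Z$. Then $M(G,\varnothing)$ has a $Y$-computable copy, so it is low. The set $Y=\{n:P_n\ne P_{n+1}\}$ is arithmetical in every copy, so no copy is hyperarithmetic. ∎

## 4. Categoricity: proof of (c)

We use two standard facts about structures $A,B$ with universe $\omega$ in a computable language; see [1].

* **The relation $\operatorname{Th}_c(A)=\operatorname{Th}_c(B)$ is $\Sigma^1_1$.** The set $I$ of indices of computable infinitary sentences is $\Pi^1_1$. For $e\in I$, both truth and falsity of the sentence $\varphi_e$ are uniformly $\Sigma^1_1$. The relation says that for every $e$, either $e\notin I$, or $\varphi_e$ is true in both structures, or it is false in both.
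* **For $1\le\alpha<\kappa$, the relation $A\equiv_\alpha B$ is $\Delta^1_1$.** Here $\equiv_\alpha$ means agreement on all $\Pi_\alpha$ sentences of $L_{\omega_1\omega}$, computable or not. By Karp's theorem, this is the $\alpha$th back-and-forth equivalence, which is defined by an arithmetical recursion of computable length.

Suppose $M\models T$ has a $\Pi_\alpha$ Scott sentence, where $1\le\alpha<\kappa$, and let $N\models\operatorname{Th}_c(M)$. Then $N\models T$ and $\operatorname{Th}_c(N)=\operatorname{Th}_c(M)$. If either model is finite, both are. They are then computable by Lemma 1, and (b) applies. So assume both have universe $\omega$.

Consider the following set of pairs of structures with universe $\omega$:
$$C=\{(A,B): A,B\models T,\ \ \operatorname{Th}_c(A)=\operatorname{Th}_c(B),\ \ A\not\equiv_\alpha B\}.$$
It is lightface $\Sigma^1_1$. If it were nonempty, Gandy's theorem would give a pair in $C$ with both members low. These would be isomorphic by (b), contradicting $A\not\equiv_\alpha B$.

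Thus $C$ is empty, and $M\equiv_\alpha N$. So $N$ satisfies the Scott sentence of $M$, and $N\cong M$. ∎

## 5. Borel equivalence: proof of (d)

By Lemma 1, $G\mapsto M(G,\varnothing)$ is a reduction from groups to models of $T$. It is computable, hence Borel.

For the converse, fix an injection $\pi:(\omega\cup\{\infty\})^2\to\omega$. Given $M=M(G,X)$, choose a subspace $B$ with $P_0=B\oplus P_1$, and put
$$H=(G/B)\ \oplus\ (\mathbb Z/p\mathbb Z)^{\pi(u_0(G),\,|X|)}\ \oplus\ \mathbb Z(p^\infty).$$
The Prüfer summand $\mathbb Z(p^\infty)$ serves only to make $H$ infinite.

Since $B\cap pG=B\cap P_1=0$, the quotient map restricts to an isomorphism $pG\to p(G/B)$. All invariants other than $u_0$ depend only on $pG$, because $u_{1+\alpha}(G)=u_\alpha(pG)$ and $r(G)=r(pG)$. They are therefore the same for $G/B$ as for $G$.

Also $u_0(G/B)=0$. Indeed, if $px\in B$, then $px=0$, so $x\in B+P_1$ and $x+B\in p(G/B)$. Consequently,
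$$u_0(H)=\pi(u_0(G),|X|),\qquad u_\alpha(H)=u_\alpha(G)\ \ (\alpha\ge1),\qquad r(H)=r(G)+1,$$
where $\infty+1=\infty$. The invariants of $H$ thus determine, and are determined by, $|X|$ and the invariants of $G$. By Ulm's theorem and Lemma 1, $M\mapsto H$ preserves and reflects isomorphism, whatever choices of $B$ are made.

To make the map Borel, let $B$ be spanned by those $x\in P_0$ that lie outside the span of $P_1\cup\{y\in P_0:y<x\}$, where $<$ is the order on the universe $\omega$. Represent each coset of $B$ by its least element. Then $G$, $B$, $G/B$, $u_0(G)$ and $|X|$ are uniformly arithmetical in $M$, and hence so is $H$. Listing the codes of the elements of $H$ in increasing order gives a copy with universe $\omega$. This proves (d) and completes the proof of the theorem. ∎

## 6. Relation to the original theory

The theorem also holds for the particular theory $T_p$ of [4], which differs from $T$ only by a change of language. That theory has a constant $0$, predicates $R_n$ for the elements of order $p^n$, and relations $P^n_{\ell,m}$ for addition restricted to $R_\ell\times R_m\times R_n$. We read its axioms as intended, with misprints corrected and the $R_n$ pairwise disjoint.

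In a model of $T_p$, put
$$U_k=\bigcup_{n\le k}R_n,\qquad S_k=\bigcup_{\ell,m\le k}\ \bigcup_{n\le\max(\ell,m)}P^n_{\ell,m}.$$
Axiom (A2) gives $R_0=\{0\}$, and (A1) and (A3)–(A8) then give (T1). Axiom (A2) also gives $pR_{n+1}\subseteq R_n$. So the elements of $R_n$ have order exactly $p^n$, which gives (T2).

Conversely, in $M(G,X)$, let $0$ be the unique element of $U_0$, and put $R_0=U_0$, $R_{n+1}=U_{n+1}\setminus U_n$ and $P^n_{\ell,m}=S_{\max(\ell,m)}\cap(R_\ell\times R_m\times R_n)$. Every symbol then has its intended meaning, so $T_p$ holds. The two translations are computable, quantifier-free and mutually inverse, and therefore preserve (a)–(d).
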